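# Operator Products for the Tinkertoys of Class S

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fixtures of class S have been catalogued with the help of the superconformal index. The index counts conserved currents but does not give their operator products, so the levels of enhanced symmetries have had to be inferred case by case. In this paper we compute the operator products. Each term of the Schur index of a punctured sphere begins with a distinguished multiplet of operators. For any ADE type and any regular untwisted punctures, we obtain all chiral-algebra correlators of these operators as a finite sum over eigenvectors of the Gaudin model, with one explicit factor for each puncture. This determines the brackets and levels of the full flavour symmetry. As applications, we find that the $(27,27,27)$ operator of the $E_6$ fixture with three full punctures has normalized cubic coupling $(20/81)^3$, and we determine the levels of the four $E_7$ fixtures for which they were still unknown.

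## 1. Introduction

The 4D $\mathcal N=2$ theories of class S [1] are assembled, by gauging, from three-punctured spheres, or fixtures. Chacaltana, Distler and Trimm [2] catalogued the fixtures of type $E_6$, of which 881 have three regular punctures. The $E_7$ and $E_8$ catalogues followed [3]. In each case the flavour symmetry was recognized from its character in the superconformal index [4].

A character does not fix the levels when a manifest factor is embedded diagonally in a product. S-duality often supplies them, but it left two fixtures undetermined in [2]. Distler and Elliot used nilpotent Higgsing to settle those two and most of the cases in $E_7$ and $E_8$. Four $E_7$ fixtures [5] and nine $E_8$ fixtures [6] remained open. These methods all require a link to some better-understood theory.

The missing information lies in the operator products of the chiral algebra [7]. The structure of the class-S chiral algebras was proposed in [8], the $T_4$ algebra was bootstrapped in [9], and Arakawa [10] constructed all the genus-zero algebras as BRST cohomologies. That construction gives their characters, but explicit operator products have been available only in special cases.

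In this paper we extend the TQFT formula for the index to a formula for correlators, eq. (3.2). It holds on a sphere with any number of regular untwisted punctures, in any ADE type. It reduces the current algebra of such a theory, including its levels, to finite-dimensional linear algebra in the data of that theory alone. It also gives couplings of higher-dimension operators, which the catalogues do not contain.

Our one physical assumption is the standard one [8], that the chiral algebra of the 4D theory is the Drinfeld–Sokolov reduction of Arakawa's algebra. The link between the critical level and the Gaudin model is due to Feigin, Frenkel and Reshetikhin [11].

We evaluate the formula in the $E_6$ theory and test it against known enhancements. Its selection rules then complete the list of $E_7$ levels. It applies equally to the nine open $E_8$ fixtures, but we have not evaluated those.

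## 2. The Chiral Algebra

### 2.1 Full punctures

Let $\mathfrak g$ be simple and simply-laced, with roots of length-squared 2, and let $G$ be the simply-connected group. The irrep $V_\lambda$ has Casimir $c_\lambda=(\lambda,\lambda+2\rho)$. We equip it with the contravariant symmetric form for which the highest-weight vector has unit length.

For $b\geq2$, the sphere with $b$ full punctures has a non-negatively graded chiral algebra $\mathcal V_b$, with the following properties [10].

1. It contains $b$ commuting copies of $\hat{\mathfrak g}$ at the critical level $-h^\vee$. Each $\mathfrak g[t]$ action integrates to $G[[t]]$.
2. The $b$ copies of the Feigin–Frenkel centre coincide.
3. $\mathcal V_2$ is the algebra of chiral differential operators on $G$. Its weight-zero subspace is the algebra of functions $\bigoplus_\lambda V_\lambda\otimes V_\lambda$, where $u\otimes u'$ is the function $(u,gu')$.
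4. The principal Drinfeld–Sokolov reduction of the last $\hat{\mathfrak g}$ turns $\mathcal V_b$ into $\mathcal V_{b-1}$.
5. $\mathcal V_b$ is a direct sum of *sectors*, labelled by dominant weights $\lambda$. Sector $\lambda$ is the generalized eigenspace of the zero modes of the centre, with the eigenvalues they take on the Weyl module $\mathbb V_\lambda$. Its character is the $\lambda$ term of the Schur index. In particular, its weights lie in $(b-2)(\lambda,\rho)+\mathbb Z_{\geq0}$, and its lowest subspace is one copy of $V_\lambda^{\otimes b}$.

We have composed with Chevalley involutions where necessary, so that every puncture carries $V_\lambda$ rather than its dual.

Denote the lowest fields of sector $\lambda$ by $\Phi_\lambda$. The currents preserve sectors, so the $\Phi_\lambda$ are affine primaries.

### 2.2 General punctures

A puncture $O$ is specified by an $\mathfrak{sl}(2)$ triple $(e,h,f)$, with $h$ dominant. Let $\mathfrak n$, with basis $X_\alpha$, be the sum of the positive eigenspaces of $\mathrm{ad}\,h$. A full puncture is replaced by $O$ on taking the cohomology, $H_O$, of

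$$Q=\oint\sum_\alpha\bigl(J^{X_\alpha}-(f,X_\alpha)-\varphi_\alpha\bigr)c^\alpha+\text{(cubic ghost term)} .$$

The neutral free field $\varphi_\alpha$ is present only when $X_\alpha$ has eigenvalue 1. Conformal weights are shifted by $-h/2$.

We use two standard facts, valid at every level.

- On graded $G[[t]]$-integrable modules, the cohomology is concentrated in ghost number zero, so $H_O$ is exact [12].
- As a graded space, $H_O(\mathbb V_\lambda)$ is $V_\lambda$, graded by $-h/2$, tensored with the vacuum W-algebra, whose generators have weight at least 1 [13].

The lowest subspace of $H_O(\mathbb V_\lambda)$ is therefore

$$T^O_\lambda=\{u\in V_\lambda:\ hu=\lambda(h)u\}.$$

We measure *relative weight* from this subspace.

Now let $N$ be a critical-level module in sector $\lambda$, graded by $\mathbb Z_{\geq0}$, with $N_0=V_\lambda$. Then

$$H_O(\mathbb V_\lambda)\to H_O(N)\quad\text{is an isomorphism in relative weight}<1. \tag{2.1}$$

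To see this, note that the kernel and cokernel of $\mathbb V_\lambda\to N$ lie in sector $\lambda$ and in degrees $\geq1$. Filter either one by the submodules generated in degrees $\leq m$. Each subquotient is generated by affine primaries, which the central character forces to be copies of $V_\lambda$. It is thus a quotient of a sum of copies of $\mathbb V_\lambda$, shifted up by at least 1. Exactness gives (2.1). The same argument applies to $\mathfrak g^{\oplus b}$.

For punctures $O_1,\dots,O_b$, the lowest subspace of sector $\lambda$ is consequently

$$R_\lambda=\bigotimes_{a=1}^bT_\lambda^{O_a},$$

with conformal weight $p(\lambda)/2$, where

$$p(\lambda)=2(b-2)(\lambda,\rho)-\sum_a\lambda(h_a).$$

It is represented by the corresponding components of $\Phi_\lambda$, which are $Q$-closed.

For the principal orbit, we identify $T_\lambda^{\rm prin}$ with $\mathbb C$, using the highest-weight vector. We normalize $\Phi_\lambda$ in $\mathcal V_b$ so that its principal reduction is $\Phi_\lambda$ in $\mathcal V_{b-1}$.

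### 2.3 The Gaudin model

Fix dominant weights $\lambda_1,\dots,\lambda_n,\nu$ and distinct points $z_1,\dots,z_n$. We wish to compute

$$\mathcal C^\nu(z):R_{\lambda_1}\otimes\dots\otimes R_{\lambda_n}\to R_\nu ,$$

the component of $\Phi_{\lambda_1}(z_1)\cdots\Phi_{\lambda_n}(z_n)|0\rangle$ in the lowest subspace of sector $\nu$. For $\nu=0$, this is the vacuum correlator. It is rational in the $z_i$, so we may take them to be real.

Let

$$U=V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n},\qquad M=\mathrm{Hom}_{\mathfrak g}(U,V_\nu).$$

For full punctures, $\mathcal C^\nu\in M^{\otimes b}$. Insert a central field $S(w)$, built from the currents of puncture $a$. The projection onto $R_\nu$ annihilates negative current modes, so the Ward identities turn $S(w)$ into an operator on the $a$-th copy of $U$. These operators generate the commutative Gaudin algebra [11]. By Rybnikov's theorem [14], for distinct real $z_i$ this algebra is diagonalizable on $M$, with simple joint spectrum. Call the eigenvectors $v_\chi$.

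By property 2, the result of the insertion does not depend on $a$. Hence, for full punctures,

$$\mathcal C^\nu=\sum_\chi x_\chi^{(b)}\,v_\chi^{\otimes b} \tag{2.2}$$

for some numbers $x_\chi^{(b)}$.

For $b=2$, we are multiplying matrix elements on $G$, which gives $\mathcal C^\nu=\sum_iv_i\otimes v_i$ for any basis with $v_iv_j^T=\delta_{ij}\,\mathrm{id}_{V_\nu}$. Comparing with (2.2), the $v_\chi$ are orthogonal. We take them to be orthonormal, so that $x^{(2)}_\chi=1$.

## 3. Tinkertoys for Correlators

### 3.1 The formula

Let $C$ be the Casimir of the diagonal $\mathfrak g$ acting on $U$. For a puncture $O$, set

$$f(z)=\sum_iz_if^{(i)},\qquad \Gamma_m=\bigl(m\kappa+\tfrac12(c_\nu-C)\bigr)^{-1},\qquad d=\tfrac12\Bigl(\sum_i\lambda_i-\nu\Bigr)(h).$$

For $v\in M$, define a map $B_O(v):\bigotimes_iT^O_{\lambda_i}\to T^O_\nu$ by

$$B_O(v)=\lim_{\kappa\to0}\ v\,f(z)\Gamma_1\,f(z)\Gamma_2\cdots f(z)\Gamma_d . \tag{3.1}$$

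We set $B_O(v)=0$ if $d$ is not an integer. For a full puncture, $B_O(v)=v$. For the principal orbit, $B_{\rm prin}(v)$ is a number.

Our main result is that *the limit (3.1) exists, that $B_{\rm prin}(v_\chi)\neq0$, and that*

$$\boxed{\ \mathcal C^\nu(z)=\sum_\chi\frac{B_{O_1}(v_\chi)\otimes\dots\otimes B_{O_b}(v_\chi)}{B_{\rm prin}(v_\chi)^{\,b-2}}\ } \tag{3.2}$$

This has the same shape as the index, with Gaudin eigenvectors in place of representations.

When $\dim M=1$, there is a single term and nothing to diagonalize. Otherwise one needs the Gaudin Hamiltonians. The higher ones can be found by finite linear algebra, although they are unwieldy for exceptional $\mathfrak g$. None of our examples requires them.

We derive (3.2) in the next two subsections.

### 3.2 The contribution of a puncture

Work temporarily at level $\kappa-h^\vee$. Let $\mathbb D_\nu$ be the dual Weyl module, that is, the graded module coinduced from $V_\nu$ with $t^{-1}\mathfrak g[t^{-1}]$ acting by zero. It has two universal properties.

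(a) A graded $\mathfrak g$-map $N\to V_\nu$ that annihilates $t^{-1}\mathfrak g[t^{-1}]N$ lifts uniquely to a $\hat{\mathfrak g}$-map $N\to\mathbb D_\nu$.

(b) Let $Xt^m$, for $m\geq0$, act on $U$ as $\sum_iz_i^mX^{(i)}$. Every $v\in M$ lifts uniquely to a $\mathfrak g[t]$-map $y_v=\sum_{m\geq0}y_{v,m}$ from $U$ to the completion of $\mathbb D_\nu$, with $y_{v,0}=v$.

As a $\mathfrak g[t]$-module, $\mathbb D_\nu$ is coinduced from $\mathfrak g$. So this module structure and the map $y_v$ are independent of $\kappa$.

Take $u\in\bigotimes_iT^O_{\lambda_i}$. It is annihilated by $\mathfrak n[t]$, so $y_{v,m}(u)$ is $Q$-closed, with relative weight $m-d$. We claim that, at $\kappa=0$,

$$[\,y_{v,d}(u)\,]=B_O(v)\,u\ \in\ T^O_\nu\subset H_O(\mathbb D_\nu). \tag{3.3}$$

First let $\kappa$ be generic, so that $\mathbb D_\nu=\mathbb V_\nu$. The rule $Xt^{-m}\mapsto\delta_{m,1}(f,X)$ is a character of $t^{-1}\mathfrak g[t^{-1}]$. There is therefore a map $\ell:\mathbb V_\nu\to V_\nu$, equal to the identity on $V_\nu$, with

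$$\ell(X_{-m}\,y)=\delta_{m,1}(f,X)\,\ell(y),\qquad m\geq1 .$$

Tensor $\ell$ with the vacuum covector of the ghosts and neutral fields. The result annihilates the image of $Q$. Indeed, the only terms of $Q$ that survive on the vacuum covector are $\bigl((X_\alpha)_{-m}-\delta_{m,1}(f,X_\alpha)\bigr)c^\alpha_m$ with $m\geq1$, and $\ell$ kills these. The class in (3.3) is thus $F_du$, where $F_m=\ell\circ y_{v,m}$.

On degree $m$ of $\mathbb V_\nu$, the Sugawara construction gives

$$\tfrac12X_0^AX_0^A+\sum_{r\geq1}X^A_{-r}X^A_r=\tfrac12c_\nu+m\kappa ,$$

where $X^A$ is an orthonormal basis of $\mathfrak g$. Apply this to $y_{v,m}$, use (b), and then apply $\ell$. Only $r=1$ contributes to the sum, and we find

$$F_m\bigl(m\kappa+\tfrac12(c_\nu-C)\bigr)=F_{m-1}\,f(z),\qquad F_0=v .$$

This is a form of the Knizhnik–Zamolodchikov equation with an irregular singularity at infinity [15]. Its solution is the product in (3.1).

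It remains to pass to $\kappa=0$. Regard the BRST complex of $\mathbb D_\nu$ as a complex of free modules over the ring of rational functions regular at $\kappa=0$. At $\kappa=0$ its cohomology vanishes in ghost number $-1$. By the long exact sequence, multiplication by $\kappa$ is injective on $H^0$, so $H^0$ is torsion-free.

Choose the least $s\geq0$ for which $w(\kappa)=\kappa^sF_du$ is regular at zero. The relation

$$\kappa^s[y_{v,d}(u)]=[w(\kappa)]$$

holds generically, and hence holds in $H^0$. If $s>0$, then $w(0)$ is a nonzero vector of $T_\nu^O$ whose class vanishes at $\kappa=0$, contradicting (2.1). So $s=0$, which proves both the existence of the limit and (3.3).

### 3.3 Assembling the sphere

By (a), the projection of $\mathcal V_b$ onto the lowest subspace of sector $\nu$ lifts to a map $\Pi:\mathcal V_b\to\mathbb D_\nu^{\otimes b}$ of $\hat{\mathfrak g}^{\oplus b}$-modules. Since the $\Phi_\lambda$ are primaries, their product on the vacuum is $\mathfrak g[t]^{\oplus b}$-equivariant. By (2.2) and the uniqueness in (b),

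$$\Pi\,\Phi_{\lambda_1}(z_1)\cdots\Phi_{\lambda_n}(z_n)|0\rangle=\sum_\chi x^{(b)}_\chi\,y_{v_\chi}^{\otimes b}.$$

Now pass to cohomology. By (2.1), $\Pi$ induces an isomorphism on $R_\nu$. A term with negative relative weight in any tensor factor is exact, so only terms with relative weight zero in every factor contribute. By (3.3),

$$\mathcal C^\nu=\sum_\chi x_\chi^{(b)}\bigotimes_aB_{O_a}(v_\chi).$$

Take $O_b$ principal and the other punctures full. By property 4,

$$x_\chi^{(b-1)}=B_{\rm prin}(v_\chi)\,x_\chi^{(b)}.$$

Since $x_\chi^{(2)}=1$, we conclude that $B_{\rm prin}(v_\chi)\neq0$ and $x_\chi^{(b)}=B_{\rm prin}(v_\chi)^{2-b}$. This is (3.2).

### 3.4 Global symmetries and their levels

Suppose that $p(\lambda)\geq2$ for all $\lambda\neq0$, as is the case for an interacting fixture. The flavour algebra is the weight-one subspace,

$$\mathfrak f_{\rm manifest}\ \oplus\bigoplus_{p(\lambda)=2}R_\lambda ,$$

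where the first summand comes from sector 0. Two currents have the operator product

$$u(z)\,u'(0)\sim\frac{\mathsf K(u,u')}{z^2}+\frac{[u,u'](0)}{z}.$$

On a simple factor of level $k$, the form $\mathsf K$ is $-k/2$ times the normalized invariant form.

On $\mathfrak f_{\rm manifest}$, the form $\mathsf K$ is known and nondegenerate, and the action on each $R_\lambda$ is the evident one. Manifest currents preserve sectors, so they are orthogonal to each $R_\lambda$. For $u\in R_\lambda$ and $u'\in R_{\lambda'}$, set $z=(1,0)$. Then:

- $\mathsf K(u,u')=\mathcal C^0(u\otimes u')$.
- The component of $[u,u']$ in $R_\nu$ is $\mathcal C^\nu(u\otimes u')$.
- Its manifest component is fixed by $\mathsf K([u,u'],J)=\mathsf K(u,[u',J])$, for $J\in\mathfrak f_{\rm manifest}$.

So (3.2) determines every bracket and every level.

For example, suppose that a manifest factor of level $k$, with currents $J=J_1+J_2$, is the diagonal of two isomorphic factors, and that the extra currents $J'$ form a single $R_\lambda$. Orthogonality gives $J'=s(k_2J_1-k_1J_2)$ for some $s$. The coefficient of $J'$ in $[J',J']$ is then $\mu=s(k_2-k_1)$, and the two-point coefficient is $\gamma=-\tfrac12s^2kk_1k_2$. Hence

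$$\frac{(k_1-k_2)^2}{k_1k_2}=-\frac{k\,\mu^2}{2\gamma},\qquad k_1+k_2=k . \tag{3.4}$$

### 3.5 Mixed fixtures

If $p(\lambda)=1$, then $R_\lambda$ consists of free hypermultiplets, and the states of relative weight $\frac12$ in that sector are also currents. They occur only for non-even orbits. We include them as follows.

Let $\widetilde T^O_\lambda$ be the sum of the eigenspaces of $h$ with eigenvalues $\lambda(h)$ and $\lambda(h)-1$. Let $\varphi^\alpha$ be the neutral fields with $\varphi_\alpha(z)\varphi^\beta(0)\sim\delta_\alpha^\beta/z$. For $u\in\widetilde T^O_\lambda$, the state

$$\tilde u=u+\sum_\alpha(X_\alpha u)\,\varphi^\alpha$$

is $Q$-closed, and the covector of §3.2 sends it back to $u$. By counting dimensions, these classes span the states of relative weight less than 1.

In a product of the $\tilde u_i(z_i)$, that covector takes the expectation value of the neutral fields. By Wick's theorem, this yields an explicit vector $W(u)\in U$. Define

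$$B_O(v)u=\lim_{\kappa\to0}\ \mathrm{pr}\sum_mF_mW(u),$$

where $\mathrm{pr}$ projects onto $\widetilde T^O_\nu$ and the sum is finite. Since (2.1) covers relative weight $\frac12$, the arguments of §3.2 and §3.3 apply unchanged. Thus (3.2) holds for outgoing states of total relative weight at most $\frac12$.

The procedure of §3.4 therefore gives the current algebra whenever $p(\lambda)\geq1$ for all $\lambda\neq0$, that is, whenever the theory is not bad.

## 4. Applications

### 4.1 The 27 sector of the $E_6$ theory

Use orthonormal weight bases. Let $\langle\,,\rangle$ be the pairing of $27$ with $\overline{27}$, and let $\times:27\otimes27\to\overline{27}$ be the symmetric product, both with entries $0,\pm1$. The unit intertwiners are $\langle\,,\rangle/\sqrt{27}$ and $\times/\sqrt{10}$. Take $z=(1,0)$, and let $2j$ be the largest eigenvalue of $h$ on the $27$.

For the product, $d=j$. Every vector on which a $\Gamma_m$ acts has $h$-eigenvalue above $2j$. It therefore lies in the sum of the antisymmetric $351$ and the symmetric $351'$, on which $\frac12(c_\nu-C)$ equals $-8$ and $-10$, respectively.

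The diagonal $f$ commutes with all the factors in (3.1), and gives zero when moved next to $v$. We may thus replace $f^{(1)}$ by $\frac12(f^{(1)}-f^{(2)})$, which exchanges symmetric and antisymmetric tensors. The eigenvalues alternate, and

$$B_O(\times)(u\otimes u')=\frac{(-1)^j\,(f^ju)\times u'}{8^{\lceil j/2\rceil}\,10^{\lfloor j/2\rfloor}} . \tag{4.1}$$

For the pairing, $d=2j$. We have $\mathrm{End}(27)=1+78+650$, with $C/2=0,12,18$. If $P$ is the projector onto the $78$, then

$$B_O(\langle\,,\rangle)(u\otimes\bar u)=\frac{\langle a_{2j}u,\bar u\rangle}{(-18)^{2j}},\qquad a_0=1,\quad a_m=(1+\tfrac12P)(a_{m-1}f). \tag{4.2}$$

Together with (3.2), these give the two- and three-point functions of $R_{27}$ and $R_{\overline{27}}$ in all 881 fixtures.

Let $\mu_O$ and $\gamma_O$ be the moduli of the nonzero entries of (4.1) and (4.2), on unit weight vectors. We need four cases.

| $O$ | $j$ | $\mu_O$ | $\gamma_O$ | $r_O=\mu_O^2/\gamma_O$ |
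|---|---|---|---|---|
| $0$ | $0$ | $1$ | $1$ | $1$ |
| $2A_2$ | $2$ | $4/80$ | $24/(12\cdot18^3)$ | $3^6/100$ |
| $D_4$ | $3$ | $\sqrt{360}/640$ | $720/(12^2\cdot18^4)$ | $3^{10}/3200$ |
| principal | $8$ | $2/80^4$ | $243/18^{16}$ | $3^{27}/(2^{14}5^8)$ |

For $2A_2$ and $D_4$, we take $e=f^T$, so that $\|f^mu\|^2=m!\,(2j)!/(2j-m)!$. In every case $P(f)=f$ and $P(f^2)=P(f^3)=0$, since $E_6$ has no independent cubic or quartic invariant.

- For $2A_2$, $f$ is principal in the first factor of $SU(3)\times G_2$. The top vector is $E_{11}$ in the $6$ of symmetric matrices, on which $\times$ is the polarized adjugate. Since $f^2E_{11}=4E_{22}+2(E_{13}+E_{31})$, the numerator of (4.1) is 4. Also $P(f^4)=0$, because $-8$ is not an eigenvalue of $\mathrm{ad}\,h$.
- For $D_4$, $f$ is principal in $G_2$, and the three top vectors lie in the $8_v$, $8_s$ and $8_c$. The vector $f^3u$ has two components, of modulus $\sqrt{360}$, along opposite weights of the $8_v$. Exactly one has nonzero product with $u'$. By $SU(3)$ invariance, $P(f^m)\in\mathfrak g_2$, so $P(f^4)=P(f^6)=0$. Finally, $P(f^5)=f^5$, since spin 5 occurs in $\mathrm{End}(7)$ only within $\mathfrak g_2$.
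- For the principal orbit, take $f=\sum f_i$, with all nonzero entries equal to 1. The numerator of (4.1) counts paths in the weight diagram from the top of $27=1+16+10$ to the top of the $10$. There are two. We compute $\gamma_{\rm prin}$ in Appendix A.

A combination independent of normalizations is

$$\mathcal N=\left|\frac{\langle\Phi_1\Phi_2\Phi_3\rangle\langle\bar\Phi_1\bar\Phi_2\bar\Phi_3\rangle}{\prod_i\langle\Phi_i\bar\Phi_i\rangle}\right|=\frac{27}{100}\,\frac{r_{O_1}r_{O_2}r_{O_3}}{r_{\rm prin}} ,$$

where the $\Phi_i$ are weight components with nonzero coupling, and the coordinate dependence has been removed.

As a test, consider $(D_4,2A_2,2A_2)$, interacting fixture 116 of [2]. Here $p(27)=2$, and these operators enhance $SU(3)_{12}$ to $(G_2)_{12}$. Three short roots of $G_2$ summing to zero have squared structure constant $4/3$, so the current algebra requires $\mathcal N=\frac43\cdot\frac16=\frac29$. Our formula, which has no adjustable constant, gives

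$$\frac{27}{100}\cdot\frac{3^{10}}{3200}\cdot\frac{3^{12}}{10^4}\cdot\frac{2^{14}5^8}{3^{27}}=\frac29 .$$

For three full punctures, $\Phi_{27}$ is the dimension-16 operator in the $(27,27,27)$. Its coupling is

$$\sqrt{\mathcal N}=\Bigl(\frac{27}{100\,r_{\rm prin}}\Bigr)^{1/2}=\Bigl(\frac{20}{81}\Bigr)^3 .$$

To our knowledge, this coefficient has not been computed before.

### 4.2 Unequal levels in the $E_6$ theory

Interacting fixture 66 of [2] is $(D_5(a_1),A_3+A_1,A_2+2A_1)$. Its manifest $SU(2)_{54}$ lies diagonally in $SU(3)_{k_1}\times SU(3)_{k_2}$, and the levels were left open there.

The extra currents are a triplet $J'\in R_{78}$, two doublets in $R_{27}$, and the conjugates of those doublets. The two doublets have different $U(1)$ charges and belong to different $SU(3)$ factors. They correspond to the two top vectors of the $27$ for $A_3+A_1$.

Since $J'\propto k_2J_1-k_1J_2$, it acts on the doublets in the ratio $k_2:-k_1$. By invariance of $\mathsf K$, this action is proportional to $\mathcal C^{78}/\mathcal C^0$, evaluated on a doublet and its conjugate. Only the $A_3+A_1$ factor of (3.2) distinguishes the two doublets.

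For that puncture, $\mathcal C^{78}$ has $d=1$, with $\Gamma_1$ acting on the $650$ alone. For $\mathcal C^0$, we have $a_4=\frac32f^4$. So the action is proportional to

$$\frac{\langle E_{41}fu,\bar u\rangle}{\langle f^4u,\bar u\rangle},$$

where $E_{41}$ is the lowest root vector of $A_3=\mathfrak{sl}(4)$.

The two top vectors are $e_1\wedge e_2\in(6,1)$ and $e_1\otimes{\uparrow}\in(4,2)$, and the $A_3$ part of $f$ is $\sqrt3E_{21}+2E_{32}+\sqrt3E_{43}$. The ratio equals $-2/24$ on the first and $1/24$ on the second. The levels are therefore 18 and 36, in agreement with the result obtained by Higgsing in [5].

### 4.3 The remaining levels in the $E_7$ theory

The four open cases are described in §3.2.3 of [5]. We need the following data, in Bourbaki's ordering, where $\omega_6$ is the $1539$ and $\omega_7$ is the $56$.

| Orbit | Weighted Dynkin diagram | $\omega_i(h)$ |
|---|---|---|
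| $D_5(a_1)+A_1$ | $2000200$ | $10,13,18,26,21,14,7$ |
| $D_6(a_2)$ | $0110102$ | $10,15,20,29,23,16,9$ |
| $E_7(a_5)$ | $0002002$ | $10,15,20,30,23,16,9$ |
| $A_3+A_2+A_1$ | $0000200$ | $6,9,12,18,15,10,5$ |
| $A_6$ | $0002020$ | $12,18,24,36,28,20,10$ |
| $E_7(a_4)$ | $2002002$ | $14,19,26,38,29,20,11$ |
| principal | $2222222$ | $34,49,66,96,75,52,27$ |

Three of the fixtures are $(D_5(a_1)+A_1,O,O')$, with $O,O'\in\{D_6(a_2),E_7(a_5)\}$. In each, $SU(2)_{56}$ is enhanced to $SU(2)_{56-k}\times SU(2)_k$. From the table, the only sector with $p=2$ is the $56$. Since $56\otimes56$ does not contain the $56$, we have $\mu=0$ in (3.4). Hence $k=28$. (The grading by the centre of $G$, which underlies this selection rule, was used in [16] to find the global form of the flavour group.)

The fourth is the mixed fixture $(A_3+A_2+A_1,A_6,E_7(a_4))$, with $p(\omega_i)=(2,3,4,4,3,2,1)$. The free half-hypermultiplets form $R_{56}=(3,2)$ of the manifest $SU(2)_{224}\times SU(2)_{36}$. Including their $Sp(3)_1$, the flavour symmetry is [5]

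$$Sp(3)_1\times Sp(3)_{11}\times SU(2)_{128-k}\times SU(2)_k .$$

It contains four copies of $(3,1)$, namely the projections of the manifest $SU(2)_{224}$ onto the four simple factors. Since $\Lambda^256=1539+1$, we have

$$R_{1539}=(3,1)\otimes T^{E_7(a_4)}_{1539}.$$

The map (3.1) is equivariant under the full centralizer of $(e,h,f)$ in $G$, including its disconnected components. That group therefore acts on the current algebra by automorphisms preserving $\mathsf K$.

The orbit $E_7(a_4)$ is represented by $[9,3]\times[2]$ in $\mathfrak{so}(12)\times\mathfrak{su}(2)$. So its centralizer contains $\sigma=-1\in SU(2)$. Under the embedded $\mathfrak{sl}(2)$, the two parts of the $56$ decompose as

$$(32,1)=12+10+6+4,\qquad(12,2)=10+8+4+2 ,$$

with $\sigma=+1$ and $\sigma=-1$, respectively. The space $T_{1539}^{E_7(a_4)}$ is the wedge product of the $h=11$ line with the three-dimensional $h=9$ eigenspace. So $\sigma$ acts on it with eigenvalues $(+,+,-)$.

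Now $\sigma$ fixes the manifest currents. If it preserved each simple factor, it would fix all four copies of $(3,1)$, and it does not. It cannot exchange the two $Sp(3)$ factors, whose levels differ. It therefore exchanges the two $SU(2)$ factors, and $k=64$. This lies within the range $56\leq k\leq72$ allowed by the analysis of [5].

The following entries complete the $E_7$ list.

| Fixture | Global symmetry |
|---|---|
| $D_5(a_1)+A_1,\ D_6(a_2),\ D_6(a_2)$ | $SU(2)_{28}^2\times SU(2)_9^2$ |
| $D_5(a_1)+A_1,\ D_6(a_2),\ E_7(a_5)$ | $SU(2)_{28}^2\times SU(2)_9$ |
| $D_5(a_1)+A_1,\ E_7(a_5),\ E_7(a_5)$ | $SU(2)_{28}^2$ |
| $A_3+A_2+A_1,\ A_6,\ E_7(a_4)$ | $SU(2)_{64}^2\times Sp(3)_{11}$, plus $\frac12(3,2)$ |

## Appendix A. The Principal Orbit of $E_6$

We evaluate (4.2) for $f=\sum f_i$. The element $P(a_{m-1}f)$ commutes with $f$ and has $h$-eigenvalue $-2m$. It therefore vanishes unless $m$ is one of the exponents $1,4,5,7,8,11$. Thus $a_{16}=a_{11}f^5$. We want $L(a_{16})$, where $L$ is the matrix element from the highest to the lowest weight vector.

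Replace $f$ by $\Lambda=f+e_\theta$, with $\theta$ the highest root, both in the first eleven steps and in the final factor $f^5$. This adds only terms with $h$-eigenvalue above $-32$, on which $L$ vanishes.

By Kostant's theorem [17], $\Lambda$ is regular semisimple, and $\exp(\pm\pi ih/12)$ acts on its Cartan subalgebra as a Coxeter element $c$. Each $a_m$ commutes with this Cartan subalgebra, so it is a function on the 27 weights. With the appropriate sign,

$$a_m(c\varepsilon)=\zeta^ma_m(\varepsilon),\qquad\zeta=e^{\pi i/6}.$$

The weights form $c$-orbits of sizes 12, 12 and 3, and $\Lambda$ vanishes on the short orbit. Distinct weights have inner product $\frac13$ or $-\frac23$. We also have $\sum_\varepsilon(\varepsilon,c\varepsilon)=6\operatorname{tr}c=-6$, to which the short orbit contributes $-2$. So some $\varepsilon$ in a long orbit has $(\varepsilon,c\varepsilon)=-\frac23$. Then $\varepsilon'=-\varepsilon-c\varepsilon$ is a weight, lying in the other long orbit. We record functions by their values at $(\varepsilon',\varepsilon)$.

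The Cartan element of exponent $m$ is $w_m=(-1-\zeta^m,\,1)$. Write its squared norm, summed over all 27 weights, as $12N_m$. For $m=1,5,7,11$ it vanishes on the short orbit, so

$$N_m=3+2\cos(\pi m/6).$$

Completeness gives $\sum_m1/(2N_m)=(\varepsilon,\varepsilon)=\frac43$, so $N_4=N_8=3$. On functions vanishing on the short orbit, $P=w_mw_m^\dagger/N_m$.

On the long orbits, write $a_m=\Lambda^m\,(q_1,q_2)$. Put

$$\eta=2+\sqrt3,\qquad \xi_m=(-1)^{m+1}\,2\cos(\pi m/12).$$

The vector $q$ starts at $(1,1)$ and changes only at the exponents, by

$$q\mapsto q+\frac{\xi_m\eta^{m/2}q_1+q_2}{2N_m}\,\bigl(\xi_m\eta^{-m/2},\,1\bigr).$$

The successive values are as follows.

| $m$ | $q$ after step $m$ |
|---|---|
| $1$ | $\frac32\,(1,1)$ |
| $4$ | $\sqrt3\,(1,-1)$ |
| $5$ | $\frac32(3-\sqrt3)\,(1,\eta)$ |
| $7$ | $\frac92\sqrt3\,\eta^{-1}(1,-\eta^2)$ |
| $8$ | $9\eta^{-1}(1,\eta^2)$ |
| $11$ | $27\sqrt3\,\eta^{-2}(1,-\eta^4)$ |

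Finally, $L$ is fixed on this two-dimensional space by $L(\Lambda^4)=0$ and $L(\Lambda^{16})=78$. The latter is the number of paths from top to bottom of the weight diagram of the $27$. Since $(1+\zeta)^{12}=-\eta^6$, we obtain

$$L(a_{16})=78\,\frac{\eta^6q_1+q_2}{\eta^6+1}=78\cdot27\sqrt3\,\frac{\eta-\eta^{-1}}{\eta^3+\eta^{-3}}=78\cdot\frac{162}{52}=243 .$$

Hence $\gamma_{\rm prin}=243/18^{16}$.
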